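\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{slemma}{Lemma}[section]
\newtheorem{sprop}[slemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{\bf Characterisation of distributions by quantiles on symmetric spaces of non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine on which symmetric spaces of non-positive curvature the geometric quantiles of Shin and Oh characterise distributions with bounded support. On a non-flat space they do so unless the rank is odd and all root multiplicities are even, which is the classical condition for Huygens' principle. Thus the characterisation holds on symmetric positive definite matrices and on hyperbolic spaces of even dimension, while on every hyperbolic space of odd dimension at least three, two different smooth densities have exactly the same quantiles. We then prove that, on every symmetric space of non-positive curvature, the spatial rank function determines an arbitrary distribution, with no moment condition and although the metric is in general not of negative type. This yields convex quantiles that characterise all distributions, and a two-sample test that is consistent against all alternatives.
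\end{abstract}

\section{Introduction}\label{intro}

Hierarchical data are often embedded in a hyperbolic space $\mathbb{H}^n$. Covariance matrices and diffusion tensors lie in the space $\mathcal{P}_m$ of $m\times m$ symmetric positive definite (SPD) matrices, with its affine-invariant metric. Both are symmetric spaces of non-positive curvature. Before quantiles are used to compare distributions on such a space, one needs to know whether two different distributions can have the same quantiles.

In $\R^n$ they cannot. The geometric $u$-quantile of \citet{Chaudhuri1996} minimises $E[\nm{X-p}+\ip{u}{X-p}]$ over $p$, where $\nm{u}<1$. The quantile map is inverse to the spatial rank function $p\mapsto E[(p-X)/\nm{p-X}]$, and \citet{Koltchinskii1997} proved that either one determines the law of $X$. \citet{Konen2022} gave an inversion formula, which is local in odd dimensions and non-local in even ones.

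\citet{Shin2023} extended geometric quantiles to Hadamard spaces by taking the direction of $u$ from the boundary at infinity. They built tests of equality of distributions and a dissimilarity measure on these quantiles. In their Section 6.3 they leave open whether Koltchinskii's theorem extends, and hence whether the dissimilarity is a metric. A second definition is studied in \citet{Shin2025}, and \citet{Jiang2026} use the boundary at infinity to define a depth.

The closest characterisation result in negative curvature is due to \citet{Lyons2014}. He showed that $\mathbb{H}^n$ has strong negative type in the sense of \citet{Lyons2013}, so that $p\mapsto E[d(p,X)]$ determines a distribution with a finite first moment. That approach is unavailable for SPD matrices, whose metric is not of negative type \citep{Feragen2015}. Indeed, negative type fails whenever the isometry group has a non-compact simple factor with property (T), as for $\mathcal{P}_m$ with $m\geq3$ and for quaternionic hyperbolic spaces; see \citet{Bekka2008}. The universality results of \citet{Said2026} concern positive definite kernels and so do not apply to the distance either.

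In this paper, we prove two theorems. Theorem \ref{main1} answers the question of \citet{Shin2023} for distributions with bounded support on every symmetric space of non-positive curvature. The answer depends on a parity condition on the space, and is positive for $\mathbb{H}^2$ and $\mathcal{P}_3$ but negative for $\mathbb{H}^3$. Theorem \ref{main2} shows that the rank form of Koltchinskii's theorem holds on all these spaces and for all distributions. The two theorems are compatible because, in the presence of curvature, the quantiles of \citet{Shin2023} are not inverse to the rank function.

Section \ref{geom} gives the geometric background. Sections \ref{quant} and \ref{ranks} state the results for quantiles and ranks, respectively, and Section \ref{applications} applies them to the comparison of distributions. Section \ref{conc} lists what remains open. All proofs are in the supplement.

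\section{Symmetric spaces and the boundary at infinity}\label{geom}

A Hadamard manifold $M$ is a complete, simply connected Riemannian manifold of non-positive sectional curvature. We assume $n=\dim M\geq2$ and fix a base point $o$. For $\xi$ in the boundary at infinity $\partial M$, let $\xi_p\in T_pM$ be the unit vector at $p$ pointing to $\xi$. The Busemann function $b_\xi$ is the convex function with $b_\xi(o)=0$ and $\nabla b_\xi(p)=-\xi_p$.

By a \emph{symmetric space} we always mean a Hadamard manifold whose geodesic reflections are isometries. A Euclidean factor is allowed. The rank $r$ is the largest dimension of a flat totally geodesic submanifold, the Euclidean factor included. A non-flat symmetric space has a finite set of roots $\alpha$ with multiplicities $m_\alpha$; see Section \ref{geomsupp} of the supplement.

\begin{definition}
A non-flat symmetric space is a \emph{Huygens space} if its rank is odd and all its root multiplicities are even.
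\end{definition}

These are the spaces on which \citet{Olafsson1992} and \citet{Helgason1992} proved the strong Huygens principle for the shifted wave equation. The main examples are as follows.

\begin{center}
{\small
\begin{tabular}{|l||c|c|c|}
\hline
Space & Rank & Multiplicities & Huygens space\\
\hline
Real hyperbolic space $\mathbb{H}^n$ & $1$ & $n-1$ & iff $n$ is odd\\
Complex, quaternionic, octonionic hyperbolic space & $1$ & one is odd & never\\
SPD matrices $\mathcal{P}_m$, $m\geq2$ & $m$ & $1$ & never\\
Hermitian positive definite $m\times m$ matrices, $m\geq2$ & $m$ & $2$ & iff $m$ is odd\\
\hline
\end{tabular}}
\end{center}

\section{Characterisation by geometric quantiles}\label{quant}

\begin{definition}[\citealp{Shin2023}]
Let $X$ have distribution $P$ on $M$, with $E[d(o,X)]<\infty$. For $\beta\in[0,1)$ and $\xi\in\partial M$, the \emph{$(\beta,\xi)$-quantile set} $q_P(\beta,\xi)$ is the set of minimisers of
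\begin{equation}\label{loss}
G_P^{\beta,\xi}(p)=E\big[d(p,X)+\beta\ip{\xi_p}{\log_p(X)}\big].
\end{equation}
\end{definition}

This set is nonempty and compact \citep{Shin2023}. We never assume that it is a singleton.

\begin{theorem}\label{main1}
Let $M$ be a non-flat symmetric space.
\begin{itemize}
\item[(a)] Suppose $M$ is not a Huygens space, and let $P$ and $P'$ have bounded support. If, for each $\xi$ in a dense subset of $\partial M$, there is a sequence $\beta_i\to1$ with $q_P(\beta_i,\xi)\cap q_{P'}(\beta_i,\xi)\neq\emptyset$ for all $i$, then $P=P'$.
\item[(b)] Suppose $M$ is a Huygens space. Then there are distributions $P\neq P'$ with $C^\infty$ compactly supported densities such that $q_P(\beta,\xi)=q_{P'}(\beta,\xi)$ for all $(\beta,\xi)\in[0,1)\times\partial M$.
\end{itemize}
\end{theorem}

The proof is given in Sections \ref{proof_ext}--\ref{proof_b} of the supplement. Together with the Euclidean theorem, it shows that geometric quantiles characterise distributions with bounded support on a symmetric space if and only if the space is not a Huygens space.

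\begin{remark}
Part (a) uses only the extreme quantiles. We show that they determine $E[d(p,X)]$ near infinity, and that this information determines $P$ when Huygens' principle fails. On a Huygens space, by contrast, one can change $P$ inside a small ball without changing (\ref{loss}) outside it. This is also possible in Euclidean spaces of odd dimension, but there every point is a quantile. Part (b) therefore rests on a second effect of curvature: on every non-flat symmetric space, the quantiles can miss an open set that carries positive probability.
\end{remark}

\section{Characterisation by ranks and Busemann quantiles}\label{ranks}

For an arbitrary distribution $P$ on a Hadamard manifold, define the potential and the spatial rank function by
\[
U_P(p)=E[d(p,X)-d(o,X)],\qquad R_P(p)=E\Big[-\frac{\log_p(X)}{d(p,X)};X\neq p\Big].
\]
The potential is finite, convex and $1$-Lipschitz, and $\nabla U_P(p)=R_P(p)$ whenever $p$ is not an atom of $P$.

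\begin{theorem}\label{main2}
Let $P$ and $P'$ be any distributions on a symmetric space. If $U_P=U_{P'}$, or equivalently if $R_P=R_{P'}$ almost everywhere, then $P=P'$.
\end{theorem}

The proof is given in Sections \ref{proof_walls} and \ref{proof_main2} of the supplement. The difficulty is that the distance is not a tempered kernel, because volumes grow exponentially, and so it has no spherical transform in the usual sense. We construct a substitute at high frequencies and show that it does not vanish. Since the spherical transform of a finite measure is analytic, this suffices.

Theorem \ref{main2} suggests inverting the rank function. To do so, we replace the linear term in Chaudhuri's loss by a Busemann function, its usual substitute in non-positive curvature.

\begin{definition}
The \emph{Busemann $(\beta,\xi)$-quantile set} $\tilde q_P(\beta,\xi)$ is the set of minimisers of $U_P+\beta b_\xi$.
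\end{definition}

This does not depend on $o$, and in $\R^n$ it is again the quantile of \citet{Chaudhuri1996}.

\begin{corollary}\label{buse}
On a Hadamard manifold, $\tilde q_P(\beta,\xi)$ is nonempty for every $P$ and $(\beta,\xi)\in[0,1)\times\partial M$. If $P$ is not concentrated on a geodesic, it is a single point that depends continuously on $(\beta,\xi)$. On a symmetric space, $\tilde q_P=\tilde q_{P'}$ implies $P=P'$ for all distributions $P$ and $P'$.
\end{corollary}

See Section \ref{proof_cor} of the supplement for a proof.

\section{Applications to the comparison of distributions}\label{applications}

Let $\Pi$ be a distribution on $[0,1)\times\partial M$ with a positive density. \citet{Shin2023} compare $P$ and $P'$ by integrating a power of $d(q_P(\beta,\xi),q_{P'}(\beta,\xi))$ over the indices. If this integral against $\Pi$ vanishes, the quantile sets meet at almost every index. By Fubini's theorem and Theorem \ref{main1}(a), their dissimilarity therefore separates distributions with bounded support on $\mathbb{H}^2$, on $\mathcal{P}_m$, and on every other non-flat space that is not a Huygens space. On a Huygens space, no choice of indices or weights does so. In contrast, Corollary \ref{buse} shows that
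\[
\int\min\big\{1,d(\tilde q_P(\beta,\xi),\tilde q_{P'}(\beta,\xi))\big\}\,d\Pi(\beta,\xi)
\]
is a metric on the distributions not concentrated on a geodesic, on every symmetric space.

Ranks also give a simple omnibus test. Let $\hat P_N$ and $\hat P'_{N'}$ be the empirical distributions of independent i.i.d. samples from $P$ and $P'$. Fix a distribution $\pi$ on $M$ with a positive density, and put
\[
T=\int\nm{R_{\hat P_N}(p)-R_{\hat P'_{N'}}(p)}^2\,d\pi(p).
\]

\begin{corollary}\label{test}
On a symmetric space, the test that rejects $H_0:P=P'$ when $T>(1/N+1/N')/\alpha_0$ has level at most $\alpha_0$. Its power tends to $1$ as $N,N'\to\infty$ whenever $P\neq P'$.
\end{corollary}

The proof is in Section \ref{proof_cor} of the supplement.

\section{Conclusion}\label{conc}

On symmetric spaces, ranks always characterise distributions, whereas for the quantiles of \citet{Shin2023} the outcome is decided by the Huygens condition. We have not settled whether bounded support can be dropped from Theorem \ref{main1}(a); our proof uses it to obtain convergent expansions at infinity. Our methods also say nothing about singular Hadamard spaces, such as phylogenetic tree spaces. Finally, a quantitative form of Theorem \ref{main2} would give separation rates for the test in Corollary \ref{test}.

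\appendix
\numberwithin{equation}{section}
\section*{Supplement}

\section{Geometric and analytic preliminaries}\label{geomsupp}

Unattributed facts in this section are standard; see \citet{Helgason1978,Helgason1984,Helgason1994}. The letters $c$, $C$ and $\epsilon$ denote positive constants that may change from line to line.

\subsection{Polar coordinates}

Write $M=\R^{n_0}\times\sG_0/K=\sG/K$, where $\sG=\R^{n_0}\times\sG_0$ and $\sG_0$ is connected, semisimple and of adjoint type. Let $\fp=T_oM$, and let $\fa\subset\fp$ be maximal abelian, so that $\dim\fa=r$. We identify $\fa$ with its dual and extend its inner product bilinearly to $\fa_\C$. Denote the positive roots by $\Sigma_+$, the simple roots by $\alpha_1,\ldots,\alpha_l$ ($l=r-n_0$), the open positive chamber by $\fa_+$ and the Weyl group by $W$. Put
\[
\rho=\frac12\sum_{\alpha\in\Sigma_+}m_\alpha\alpha,\qquad \delta(H)=\prod_{\alpha\in\Sigma_+}(2\sinh\alpha(H))^{m_\alpha}.
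\]
Every indivisible root is $W$-conjugate to a simple one. If $\alpha$ and $2\alpha$ are both roots, then $m_\alpha$ is even and $m_{2\alpha}$ is odd. Hence, if some multiplicity is odd, then $m_\alpha+m_{2\alpha}$ is odd for some simple root $\alpha$.

Each point is of the form $p=k\exp(H)o$ with $k\in K$ and a unique $H\in\overline{\fa_+}$. We write $H=\vec d(o,p)$ and extend $\vec d$ to all pairs by $\sG$-invariance, so that $d=\nm{\vec d\,}$. The Iwasawa projection $A(p)\in\fa$ is defined by $p\in\mathsf{N}\exp(A(p))o$, where $\mathsf{N}$ is the nilpotent subgroup attached to $\Sigma_+$. On $K$-invariant functions, the volume is a constant multiple of $\delta(H)\,dH$, and the Laplacian $\Delta$ acts as
\[
L=\Delta_\fa+\sum_{\alpha\in\Sigma_+}m_\alpha\coth\alpha(H)\,\partial_\alpha .
\]

For $H\in\fa_+$, set $z=z(H)=(e^{-\alpha_1(H)},\ldots,e^{-\alpha_l(H)})$, and identify $T_pM$ with $\fp=\fa\oplus\bigoplus_{\alpha\in\Sigma_+}\fp_\alpha$ by means of $k\exp(H)$. For a root vector $X$ of $\alpha$ and the Cartan involution $\vartheta$, put $Y=X+\vartheta X$ and $Z=X-\vartheta X\in\fp_\alpha$. Since $e^{-\operatorname{ad}H}Y=\cosh\alpha(H)Y-\sinh\alpha(H)Z$, the covariant derivatives of a vector field $V(k,H)\in\fp$ are
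\[
\nabla_vV=\partial_vV\quad(v\in\fa),\qquad \nabla_ZV=-\frac{YV}{\sinh\alpha(H)}-\coth\alpha(H)\,[Y,V],
\]
where $YV$ is a left-invariant derivative in $k$. The coefficients are analytic in $z$ near $0$, and $1/\sinh\alpha(H)$ vanishes at $z=0$. Thus an analytic function of $(k,z)$ has a gradient and a Hessian that are analytic in $(k,z)$. Moreover, for any function $u(k,H)$,
\begin{equation}\label{frame}
\nabla u=\nabla_Hu,\qquad \nabla^2u=\nabla_H^2u\oplus\bigoplus_{\alpha\in\Sigma_+}\coth\alpha(H)\,\alpha(\nabla_Hu)\,I_{\fp_\alpha},
\end{equation}
up to terms that contain both a derivative in $k$ and a factor $O(\nm{z})$.

If $\xi_p$ is identified with a unit vector $\xi\in\fp$, then $\nabla^2b_\xi(p)=S_\xi:=((\operatorname{ad}\xi)^2|_\fp)^{1/2}$. Writing $\xi=\xi^\fa+\xi^\perp$ with $\xi^\fa\in\fa$ and $\xi^\perp\perp\fa$, we have
\begin{equation}\label{S}
S_\xi\geq0,\qquad S_\xi\xi=0,\qquad \nm{S_\xi v}\leq C\nm{\xi^\perp}\nm{v}\quad(v\in\fa),
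\end{equation}
the last because $[\xi,v]=[\xi^\perp,v]$.

\subsection{Harmonic analysis}

The spherical functions are $\varphi_\lambda(x)=\int_Ke^{\ip{i\lambda+\rho}{A(kx)}}dk$. The spherical transform of a $K$-invariant finite measure or integrable function is $\hat\sigma(\lambda)=\int\varphi_{-\lambda}\,d\sigma$. We use the following results.

\begin{itemize}
\item[(H1)] The spherical transform is $W$-invariant and injective, and it turns convolutions into products. Its inverse is $h=c_0\int_\fa\hat h(\lambda)\varphi_\lambda|\bc(\lambda)|^{-2}d\lambda$, where $\bc$ is Harish-Chandra's function. For $h\in C_c^\infty$, $\hat h$ is the Euclidean Fourier transform of a function in $C_c^\infty(\fa)$. Each $W$-invariant polynomial $f$ corresponds to a $\sG$-invariant differential operator $Q_f$ with $\widehat{Q_fh}(\lambda)=f(i\lambda)\hat h(\lambda)$. A compactly supported measure $\sigma$ vanishes if $\int e^{\ip{\eta}{A(k^{-1}x)}}d\sigma(x)=0$ for all $\eta\in\fa_\C$ and $k\in K$.

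\item[(H2)] Let $n_0=0$. For a finite measure, $\hat\sigma$ is bounded and continuous on $\fa+i\operatorname{conv}(W\rho)$ and holomorphic in its interior. Every $W$-invariant entire function that is rapidly decreasing on all tubes with bounded base is the transform of a bounded integrable function \citep{Anker1991}. For $H\in\fa_+$ and generic $\lambda$,
\[
\varphi_\lambda(\exp(H)o)=\sum_{w\in W}\bc(w\lambda)\Phi_{w\lambda}(H),\qquad\Phi_\lambda(H)=\sum_{\mu}\Gamma_\mu(\lambda)e^{\ip{i\lambda-\rho-\mu}{H}},
\]
where $\mu$ runs over the non-negative even combinations of simple roots. On $\fa+i\overline{\fa_+}$, the functions $\Gamma_\mu(\lambda)$ and $\bc(-\lambda)^{-1}$ are holomorphic, $\bc(-\lambda)^{-1}$ grows at most polynomially, and $|\Gamma_\mu(\lambda)|\leq C(1+\nm{\mu})^C$ uniformly in $\lambda$ \citep{Gangolli1971,Anker1999}. For $\theta$ in a compact subset of $\fa_+$ and $s\geq1$, $|\bc(s\theta)|^{-2}\geq c$.

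\item[(H3)] Let $s_\alpha$ be the reflection in $\alpha$. The Cherednik operators
\[
T_v=\partial_v+\sum_{\alpha\in\Sigma_+}\frac{m_\alpha\alpha(v)}{1-e^{-2\alpha}}(1-s_\alpha)-\rho(v),\qquad v\in\fa,
\]
commute. If $\Phi_\lambda$ is extended $W$-invariantly to $W\fa_++i\fa$, then $f(T)\Phi_\lambda=f(i\lambda)\Phi_\lambda$ for every $W$-invariant polynomial $f$ \citep{Opdam1995,Heckman1997}.

\item[(H4)] If all multiplicities are even, then $|\bc(\lambda)|^{-2}=\varpi(i\lambda)$ for a $W$-invariant polynomial $\varpi$, and
\[
\delta(H)\,\varphi_\lambda(\exp(H)o)\,|\bc(\lambda)|^{-2}=D\sum_{w\in W}e^{i\ip{w\lambda}{H}}.
\]
Here $D=\sum_\mu e^{\mu(H)}D_\mu(\partial)$ is a finite sum, with $\mu\in\fa$ and $D_\mu$ polynomials. This is Theorem 5.1(c) of \citet{Olafsson2004}; see also \citet{Branson2005}. The operator $D$ is $\delta$ times Opdam's shift operator. Its coefficients are rational and holomorphic on the complex torus, and hence are finite sums of exponentials.
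\end{itemize}

\section{Proofs}

\subsection{Extreme quantiles and the potential at infinity}\label{proof_ext}

For $P$ with bounded support, let $F_1(p)=E[d(p,X)]$ and $F_2(p)=E[d(p,X)^2]/2$. Since $\nabla F_2=-E[\log_pX]$,
\begin{equation}\label{GF}
G_P^{\beta,\xi}(p)=F_1(p)-\beta\ip{\xi_p}{\nabla F_2(p)}.
\end{equation}
We use this formula for $\beta=1$ as well. Outside the support of $P$, a critical point satisfies
\begin{equation}\label{crit}
\nabla F_1=\beta\big(\nabla^2F_2\,\xi-S_\xi\nabla F_2\big).
\end{equation}

The first lemma is the analogue for (\ref{loss}) of results of \citet{Girard2017} and \citet{Shin2025}.

\begin{slemma}\label{escape}
Let $P$ have bounded support, not contained in a geodesic with an end at $\xi$. If $\beta_i\to1$ and $q_i\in q_P(\beta_i,\xi)$, then
\[
d(o,q_i)\to\infty,\qquad\frac{\log_o(q_i)}{d(o,q_i)}\to\xi_o,\qquad\Big\lVert\xi_{q_i}+\frac{\log_{q_i}(o)}{d(o,q_i)}\Big\rVert\to0.
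\]
\end{slemma}

\begin{proof}
We have $G_P^{\beta,\xi}=(1-\beta)F_1+\beta G_P^{1,\xi}$, and $G_P^{1,\xi}$ is continuous and strictly positive. By comparison, a bounded set subtends an angle $O(1/s)$ at a point at distance $s$ from $o$. Hence $G_P^{1,\xi}(\exp_o(s\xi_o))=O(1/s)$. It follows that $\min G_P^{\beta_i,\xi}\to0$ and $G_P^{1,\xi}(q_i)\to0$, so $q_i$ leaves every compact set.

There are points $x_i$ in the support with $d(q_i,x_i)+\ip{\xi_{q_i}}{\log_{q_i}x_i}\to0$. As $\angle_{q_i}(x_i,o)\to0$, this gives the third limit. The convexity of $b_\xi$, used at $o$ and at $q_i$, gives
\[
-\ip{\xi_o}{\log_oq_i}\leq b_\xi(q_i)\leq b_\xi(x_i)+\ip{\xi_{q_i}}{\log_{q_i}x_i}\leq C-d(o,q_i),
\]
and the second limit follows.
\end{proof}

\begin{slemma}\label{expand}
For $x$ near a given compact set, $k\in K$ and $z\in\R^l$ near $0$, there is a real-analytic function $a(x,k,z)\in\fa$ such that, whenever $z(H)$ is small,
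\[
\vec d(x,k\exp(H)o)=H+a(x,k,z(H)),\qquad a(x,k,0)=-A(k^{-1}x).
\]
\end{slemma}

\begin{proof}
The Euclidean component is immediate. For the other components, take finite-dimensional representations $\tau$ of $\sG_0$ with one-dimensional highest restricted weight spaces, whose highest weights $\chi$ form a basis of the span of the roots. These exist by the Cartan--Helgason theorem. Choose inner products for which $\tau(K)$ is unitary and $\tau(\exp\fa)$ is self-adjoint.

If $x=go$, then $\exp 2\chi(\vec d(x,k\exp(H)o)-H)$ is the largest eigenvalue of
\[
\tau(g^{-1}k)\,\big[e^{-2\chi(H)}\tau(\exp2H)\big]\,\tau(g^{-1}k)^*.
\]
The bracket is a polynomial in $z$. At $z=0$ it is the projection onto the highest weight line. There the largest eigenvalue is simple and equals $e^{-2\chi(A(k^{-1}x))}$, so it is analytic nearby.
\end{proof}

\begin{sprop}\label{exterior}
Let $M$ be non-flat, let $P$ and $P'$ have bounded support and satisfy the condition on quantiles in Theorem \ref{main1}(a), and put $\sigma=P-P'$.
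\begin{itemize}
\item[(a)] If $r=1$, then $\int d(p,x)\,d\sigma(x)$ is constant outside a ball.
\item[(b)] If $r\geq2$, then $\int\nm{H+a(x,k,z)}\,d\sigma(x)=0$ for all $k\in K$, all small $z$ and all large $H\in\fa$, where $H$ and $z$ are independent variables.
\end{itemize}
\end{sprop}

\begin{proof}
If $P$ is a point mass, all its quantiles are at that point. Lemma \ref{escape} then forces $P'$ to be a point mass too, and $\sigma=0$. Otherwise, Lemma \ref{escape} applies to $P$ for all but at most two $\xi$. Consequently, for a dense set of pairs $(k_0,\theta_0)$ with $k_0\in K$ and $\theta_0\in\fa_+$ a unit vector, there is a sequence of common quantiles $k\exp(s\theta)o$, $\nm{\theta}=1$, along which
\begin{equation}\label{seq}
\beta\to1,\qquad s\to\infty,\qquad(k,\theta)\to(k_0,\theta_0),\qquad\xi\to\theta_0\ \text{ in }\fp.
\end{equation}
Define $f_1$ and $f_2$ like $F_1$ and $F_2$, with $\sigma$ in place of $P$. At these points (\ref{crit}) holds for $P$ and for $P'$, and so
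\begin{equation}\label{critdiff}
\nabla f_1=\beta\big(\nabla^2f_2\,\xi-S_\xi\nabla f_2\big).
\end{equation}

(a) Rescale the metric so that $\alpha_1(\theta)=1$ for the unit vector $\theta\in\fa_+$. Then $z=e^{-s}$, and $a$ may be regarded as a scalar. We have $F_1=s+E[a]$ and $F_2=sF_1-s^2/2+E[a^2]/2$. Therefore $\nabla F_1$, $\nabla^2F_1$, $\nabla F_2-s\nabla F_1$ and $\nabla^2F_2-s\nabla^2F_1$ are analytic in $(k,z)$. Also, $S_\xi$ is analytic on the unit sphere, on which $K$ acts transitively. Put $t=1/s$ and $\kappa=1/(\beta s)$. Dividing (\ref{crit}) by $\beta s$ gives
\[
\mathcal{E}_P(k,z,t,\xi,\kappa):=\nabla^2F_1\,\xi-S_\xi\nabla F_1-\kappa\nabla F_1+t\,\mathcal{R}_P(k,z,\xi)=0,
\]
with $\mathcal{R}_P$ analytic. We now treat $z$ and $t$ as independent.

At $z=t=0$, (\ref{frame}) and (\ref{S}) give $\mathcal{E}_P=S_\theta\xi-S_\xi(\theta-\xi)-\kappa\theta$. This vanishes at $(\xi,\kappa)=(\theta,0)$, where its differential $(\dot\xi,\dot\kappa)\mapsto2S_\theta\dot\xi-\dot\kappa\theta$ is invertible. By the implicit function theorem, the solutions near $(\theta,0)$ are given by analytic functions $(\xi^*,\kappa^*)(k,z,t)$. The sequences (\ref{seq}) eventually lie on this branch.

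The analytic function $\mathcal{E}_{P'}(k,z,t,\xi^*,\kappa^*)=\sum g_{ij}(k)z^it^j$ thus vanishes along all of these sequences. If $g_{ij}$ were the lexicographically first non-zero coefficient, the function would equal $e^{-is}s^{-j}(g_{ij}(k_0)+o(1))$ along them, which is impossible for a dense set of $k_0$. So it vanishes identically. Setting $t=0$ and subtracting the equations for $P$ and $P'$, we find that at every point far from $o$,
\[
\nabla^2f_1\,\xi^*=S_{\xi^*}\nabla f_1+\kappa^*\nabla f_1,\qquad\xi^*=\theta+O(z),\quad\kappa^*=O(z).
\]
Let $h=\nm{\nabla f_1}^2$. Since $S_{\xi^*}\geq0$, we get $\ip{\xi^*}{\nabla h}\geq2\kappa^*h$. The function $h$ is analytic in $(k,z)$ and vanishes at $z=0$. If $h\not\equiv0$, then $h=z^j(h_j(k)+O(z))$ with $j\geq1$ and $h_j(k)>0$ for some $k$. At this $k$, the left side of the inequality is $-jz^j(h_j(k)+o(1))$ and the right side is $o(z^j)$. This contradiction proves (a).

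(b) Write $H=s\theta$ and identify a multi-index $\mu$ with $\sum_i\mu_i\alpha_i$, so that $z(H)^\mu=e^{-\mu(H)}$. As $\sigma(M)=0$, there are convergent expansions
\begin{align*}
\int\nm{H+a}\,d\sigma&=\sum_{\mu}\sum_{j\geq0}z^\mu s^{-j}c_{\mu j}(k,\theta),\\
\frac12\int\nm{H+a}^2d\sigma&=\sum_\mu z^\mu\big(s\ip{\theta}{u_\mu(k)}+v_\mu(k)\big),
\end{align*}
with analytic coefficients. They may be differentiated termwise, and at $z=z(H)$ they equal $f_1$ and $f_2$. From $\nm{s\theta+a}=s+\ip{\theta}{a}+(\nm{a}^2-\ip{\theta}{a}^2)/(2s)+O(s^{-2})$, we obtain
\begin{equation}\label{coef}
c_{\mu0}=\ip{\theta}{u_\mu},\qquad\text{the mean of $c_{\mu1}$ over the unit sphere of $\fa$ is }(1-1/r)v_\mu.
\end{equation}
In particular, any $\mu$ that occurs in the second expansion also occurs in the first.

Suppose some $c_{\mu j}$ is non-zero. Choose a unit vector $\theta_*\in\fa_+$ with the $\alpha_i(\theta_*)$ rationally independent. Let $\mu$ minimise $\mu(\theta_*)$ among the multi-indices that occur, and let $j$ be minimal with $c_{\mu j}\not\equiv0$. For $\theta$ near $\theta_*$, all other multi-indices together contribute $O(e^{-\mu(H)-\epsilon s})$ to $f_1$, $f_2$ and their first two derivatives. We take $\theta_0$ near $\theta_*$, and choose $(k_0,\theta_0)$ outside the zero sets of the finitely many non-zero analytic functions that appear below.

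\emph{Case $\mu\neq0$.} By (\ref{critdiff}) and (\ref{S}), $\ip{\xi}{\nabla f_1}=\beta\nabla^2f_2(\xi,\xi)$. Along (\ref{seq}), formula (\ref{frame}) gives
\[
e^{\mu(H)}\ip{\xi}{\nabla f_1}=-\mu(\theta_0)\,s^{-j}\big(c_{\mu j}(k_0,\theta_0)+o(1)\big),
\]
which is of exact order $s^{-j}$. We compare this with $e^{\mu(H)}\nabla^2f_2(\xi,\xi)$, using (\ref{coef}).
\begin{itemize}
\item If $u_\mu\not\equiv0$, it is $\mu(\theta_0)^2s(\ip{\theta_0}{u_\mu(k_0)}+o(1))$, whereas $j=0$.
\item If $u_\mu\equiv0$ and $v_\mu\not\equiv0$, it is $\mu(\theta_0)^2v_\mu(k_0)+o(1)$, whereas $j=1$.
\item If $u_\mu\equiv0$ and $v_\mu\equiv0$, it is $O(e^{-\epsilon s})$.
\end{itemize}
Each possibility is a contradiction.

\emph{Case $\mu=0$.} We first show that $\xi^\perp$ is exponentially small along (\ref{seq}). Put $Z=H+E[a(X,k,0)]\in\fa$, with $X$ distributed as $P$. By (\ref{frame}), up to errors $O(e^{-\epsilon s})$,
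\[
\nabla F_1\in\fa,\qquad\nabla F_2=Z,\qquad\nabla^2F_2=I_\fa\oplus\bigoplus_\alpha\alpha(Z)I_{\fp_\alpha}.
\]
Here $\alpha(Z)\geq cs$ for all $\alpha\in\Sigma_+$. The inner product of (\ref{crit}) with $\xi^\perp$ therefore gives
\[
cs\nm{\xi^\perp}^2\leq\ip{S_\xi Z}{\xi^\perp}+O(e^{-\epsilon s}).
\]
By (\ref{S}), $S_\xi Z=S_\xi(Z-s\xi^\fa)-sS_\xi\xi^\perp$, where $Z-s\xi^\fa\in\fa$ has norm $o(s)$. Hence $\ip{S_\xi Z}{\xi^\perp}\leq o(s)\nm{\xi^\perp}^2$, and so $\nm{\xi^\perp}=O(e^{-\epsilon s})$.

Now take the inner product of (\ref{critdiff}) with a unit vector $v\in\fa$. The terms $\nabla^2f_2(\xi^\perp,v)$ and $\ip{\nabla f_2}{S_\xi v}$ are exponentially small. So is $\nabla^2f_2(\xi^\fa,v)$, because the $z^0$ term of $f_2$ is affine in $H$. Thus $\nabla_Hf_1=O(e^{-\epsilon s})$.

On the other hand, the function $H\mapsto\nm{H}^{-j}c_{0j}(k,H/\nm{H})$ is not constant for generic $k$. This is clear if $j\geq1$, and it follows from (\ref{coef}) and $r\geq2$ if $j=0$. For generic $(k_0,\theta_0)$, $\nabla_Hf_1$ is therefore of exact order $s^{-j-1}$. This contradiction proves (b).
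\end{proof}

\subsection{Proof of Theorem \ref{main1}(a)}

Let $\sigma=P-P'$. By (H1) and Lemma \ref{expand}, it is enough to prove that
\begin{equation}\label{goal}
\int e^{\ip{\eta}{a(x,k,0)}}d\sigma(x)=0\qquad\text{for all }\eta\in\fa_\C,\ k\in K.
\end{equation}
Let $\nu_{k,z}$ be the image of $\sigma$ under $a(\cdot,k,z)$. When $r\geq2$, Proposition \ref{exterior}(b) says that $\int\nm{H+a}\,d\nu_{k,z}(a)=0$ for large $H$. We shall use $\Delta_\fa\nm{H}^b=b(b+r-2)\nm{H}^{b-2}$.

\emph{Even rank.} The factor $b(b+r-2)$ is non-zero for odd $b$. Hence $\int\nm{H+a}^{1-2j}d\nu_{k,0}(a)=0$ for all $j\geq0$ and large $H$. By Weierstrass' theorem, $\int e^{-\nm{H+a}^2}d\nu_{k,0}(a)=0$ for large $H$, and then for all $H$ by analyticity. So $\nu_{k,0}=0$, which gives (\ref{goal}).

\emph{Odd rank.} Since $M$ is not a Huygens space, there is a simple root, say $\alpha=\alpha_1$, with $m:=m_\alpha+m_{2\alpha}$ odd.

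If $r=1$, put $\zeta=0$ and $u_0(H)=\nm{H}$. If $r\geq3$, take any $\zeta\in\fa_\C$ with $\ip{\zeta}{\zeta}=0$ and $\ip{\zeta}{\alpha}\neq0$, and put $u_0(H)=e^{\ip{\zeta}{H}}$. In the latter case, applying $\Delta_\fa^{(r-1)/2}$ shows that the Newtonian potential of $\nu_{k,z}$ vanishes near infinity. By Green's formula, $\nu_{k,z}$ then annihilates the harmonic function $u_0$. In both cases, $\int u_0(\vec d(x,p))\,d\sigma(x)$ is constant on the set of $p=k\exp(H)o$ with $z(H)$ small.

For $j\geq1$, we have $L^ju_0=V_j(H)e^{\ip{\zeta}{H}}$, where $V_j$ is a polynomial of degree at most $2j-1$ in the functions $\coth\gamma(H)$, $\gamma\in\Sigma_+$. Applying $\Delta^j$ in $p$ gives
\[
\int V_j(H+a)\,e^{\ip{\zeta}{a}}\,d\sigma=0,\qquad a=a(x,k,z(H)).
\]
Let $z_2,\ldots,z_l\to0$, so that $\coth\gamma\to1$ for $\gamma\neq\alpha,2\alpha$. Let $L_0$ be the operator obtained from $L$ by this substitution. The substitution commutes with differentiation, since $\coth'=1-\coth^2$. So $V_j$ tends to the function $V_j^0$ defined by $L_0^ju_0=V_j^0e^{\ip{\zeta}{H}}$. This is a rational function of $y=e^{-2\alpha(H)}$. It is finite at $y=\infty$, and its only possible poles are at $y=\pm1$, of order at most $2j-1$. We have shown that, for every $V$ in the span of the $V_j^0$,
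\begin{equation}\label{Vint}
\int V\big(z_1^2e^{-2\alpha(a)}\big)\,e^{\ip{\zeta}{a}}\,d\sigma=0,\qquad a=a(x,k,(z_1,0,\ldots,0)).
\end{equation}

The pole of $V_j^0$ at $y=1$ has order exactly $2j-1$. For $j=1$, this holds because $\partial_\alpha u_0\neq0$. For the induction step, write $t=\alpha(H)$ and note that
\[
L_0\big(t^{-i}e^{\ip{\zeta}{H}}\big)=\big(\nm{\alpha}^2\,i(i+1-m)\,t^{-i-2}+O(t^{-i-1})\big)e^{\ip{\zeta}{H}}\qquad(t\to0).
\]
The leading coefficient is non-zero because $i$ and $m$ are both odd.

Thus $V_1^0,\ldots,V_j^0$ are linearly independent, and the non-zero elements of their span have exactly $j$ distinct orders of vanishing at $y=0$. Each such element has at most $4j-2$ poles, and so these orders are at most $4j-2$. The set $\mathcal{J}$ of all orders obtained as $j$ varies therefore has positive lower density.

For $i\in\mathcal{J}$, choose $V$ of order $i$, divide (\ref{Vint}) by $z_1^{2i}$ and let $z_1\to0$. This gives (\ref{goal}) for $\eta=\zeta-2i\alpha$. By M\"untz's theorem, the powers $y^i$, $i\in\mathcal{J}$, span a dense subspace of the continuous functions on any compact interval in $(0,\infty)$. Hence (\ref{goal}) holds for $\eta=\zeta+t\alpha$ and all $t\in\C$.

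If $r=1$, this covers every $\eta$. If $r\geq3$, it covers every $\eta$ whose component $\eta'$ orthogonal to $\alpha$ has $\ip{\eta'}{\eta'}\neq0$. These are dense, so (\ref{goal}) follows by continuity. \qed

\subsection{Proof of Theorem \ref{main1}(b)}\label{proof_b}

\begin{slemma}\label{hole}
On every non-flat symmetric space, there are a ball $B$, a constant $c>0$ and a distribution $P$ with a $C_c^\infty$ density that is positive on $\bar B$, such that
\[
\inf_BG_P^{\beta,\xi}\geq\inf_MG_P^{\beta,\xi}+c\qquad\text{for all }(\beta,\xi)\in[0,1]\times\partial M.
\]
\end{slemma}

\begin{proof}
The space contains a totally geodesic hyperbolic plane $Y$ through $o$. Rescale so that $Y$ has curvature $-1$, and take a unit vector $e\in T_oY$. Let $P_0$ put mass $2/3$ at $\exp_o(-Re/4)$, and mass $1/6$ at each of the two points of $Y$ at distance $R$ from $o$ whose directions make an angle $\pi/3$ with $e$. For this distribution,
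\[
\nabla F_2(o)=0,\qquad\nabla F_1(o)=e/2,\qquad\nabla^2F_2(o)\,e=he
\]
for a scalar $h$. The last identity holds because $\nabla F_2$ is tangent to $Y$ along $Y$, and $P_0$ is symmetric about the axis of $e$. Since $\nabla^2F_2\geq I$, equation (\ref{crit}) shows that $o$ is critical only for the index with $\beta\xi_o=e/(2h)$.

For this index, restrict all functions to the geodesic $\exp_o(te)$. By (\ref{GF}), $G_{P_0}^{\beta,\xi}=F_1-\beta F_2'$ there. The distance to the first atom is affine near $t=0$. By the hyperbolic law of cosines, the distance to each of the other two is $R+\ell(t)+o(1)$ in $C^3$ as $R\to\infty$, where $\ell(t)=\log(\cosh t-\frac12\sinh t)$. Since $\ell''(0)=\ell'''(0)=3/4$,
\[
F_1''(0)=\tfrac14+o(1),\qquad h=F_2''(0)=\tfrac R4+o(R),\qquad F_2'''(0)=\tfrac R4+o(R).
\]
The second derivative of $G_{P_0}^{\beta,\xi}$ at $t=0$ is therefore $F_1''(0)-F_2'''(0)/(2h)=-\frac14+o(1)$. Fix $R$ so large that this is negative.

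Then $o$ is not a minimiser for any index in the compact set $[0,1]\times\partial M$. By joint continuity and compactness, the required inequality holds for $P_0$, with some ball $B$ around $o$ and some $c>0$. The integrand in (\ref{loss}) is $2$-Lipschitz in $X$, because $\log_p$ is $1$-Lipschitz. So the inequality persists, with $c/2$ in place of $c$, for every $P$ within $1$-Wasserstein distance $c/8$ of $P_0$. Such a $P$ can be chosen with the stated density.
\end{proof}

\begin{slemma}\label{invisible}
On a Huygens space, every ball $B$ contains the support of a non-zero real function $\phi\in C_c^\infty(M)$ such that $\int\phi=0$, $\int d(p,x)^2\phi(x)\,dx=0$ for all $p\in M$, and $\int d(p,x)\phi(x)\,dx=0$ for all $p\notin B$.
\end{slemma}

\begin{proof}
For $K$-invariant $g\in C_c^\infty(M)$, put $\mathcal{A}g(H)=\int_\fa\hat g(\lambda)e^{i\ip{\lambda}{H}}d\lambda$, which lies in $C_c^\infty(\fa)$. By (H1) and (H4), $\delta g$ is a constant multiple of $D\mathcal{A}g$. Let $\mathcal{S}\subset\fa$ be a finite $W$-invariant set containing the exponents $\mu$ of $D$, and define the $W$-invariant polynomial
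\[
f(Z)=\varpi(Z)\prod_{\mu\in\mathcal{S}}\ip{Z+\mu}{Z+\mu}^{r+1}.
\]
We have $\mathcal{A}Q_fg=f(\partial)\mathcal{A}g$ and $e^\mu\ip{\partial+\mu}{\partial+\mu}=\Delta_\fa\circ e^\mu$. Hence there are polynomials $f_\mu$ such that, for every continuous function $u$,
\[
\int_Mu(d(o,x))\,Q_fg(x)\,dx=\sum_{\mu\in\mathcal{S}}\int_\fa u(\nm{H})\,\Delta_\fa^{r+1}\big(e^{\mu}f_\mu(\partial)\varpi(\partial)\mathcal{A}g\big)\,dH.
\]
Integration by parts shows that this vanishes for $u(t)=1$ and $u(t)=t^2$.

Now let $u(t)=t$. Since $r$ is odd, the distribution $\Delta_\fa^{r+1}\nm{H}$ is supported at $0$. So for some polynomial $f_*$ independent of $g$, the integral equals
\[
\big(f_*(\partial)\varpi(\partial)\mathcal{A}g\big)(0)=\int_\fa f_*(i\lambda)\hat g(\lambda)|\bc(\lambda)|^{-2}d\lambda.
\]
We may replace $f_*$ by its $W$-average, and then the right side is $c_0^{-1}Q_{f_*}g(o)$.

Averaging over $K$ extends these three identities to all $g\in C_c^\infty(M)$, and $\sG$-invariance extends them from $o$ to every point $p$. Since $Q_f$ is a non-zero invariant differential operator, $Q_fg\neq0$ for some $g$ supported in $B$. Take $\phi$ to be its real or imaginary part, whichever is non-zero.
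\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(b)]
Take $P$ and $B$ from Lemma \ref{hole} and $\phi$ from Lemma \ref{invisible}. For small $\epsilon>0$, $P'=P+\epsilon\phi\,dx$ is a distribution with a $C_c^\infty$ density, and $P'\neq P$. By (\ref{GF}),
\[
G_{P'}^{\beta,\xi}(p)-G_P^{\beta,\xi}(p)=\epsilon\int d(p,x)\phi(x)\,dx.
\]
The right side does not depend on the index, vanishes outside $B$, and is less than $c/2$ in absolute value when $\epsilon$ is small. So neither loss has a minimiser in $B$, and they agree elsewhere. Their minimisers coincide.
\end{proof}

\subsection{An estimate up to the walls}\label{proof_walls}

Until the proof of Theorem \ref{main2} itself, we assume $n_0=0$. Define
\[
\Upsilon(\lambda,H)=e^{-\ip{i\lambda+\rho}{H}}\,\delta(H)\,\Phi_\lambda(H)\,\bc(-\lambda)^{-1}.
\]
By (H1) and (H2), the inversion formula can be written as
\begin{equation}\label{inv}
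\delta(H)\,h(\exp(H)o)=c_0|W|\int_\fa\hat h(\lambda)\,e^{\ip{i\lambda+\rho}{H}}\,\Upsilon(\lambda,H)\,d\lambda,\qquad H\in\fa_+.
\end{equation}
The series $\Phi_\lambda$ is singular on the walls of the chamber. The next lemma shows that $\delta$ compensates for this, also at complex $H$. Its proof is an energy estimate for the Knizhnik--Zamolodchikov system of Matsuo and Cherednik; see \citet{Opdam1995}.

\begin{slemma}\label{walls}
There is an $N$ such that $|\Upsilon(\lambda,H)|\leq C(1+\nm{\lambda})^N$ for all $\lambda\in\fa+i\overline{\fa_+}$ and $H\in\fa_++i\fa$.
\end{slemma}

\begin{proof}
Put $\Lambda=1+\nm{\lambda}$ and fix $v\in\fa_+$. By Chevalley's theorem, the polynomials form a free module over the $W$-invariant ones, with a homogeneous basis $e_1=1,e_2,\ldots,e_{|W|}$. Let $\Psi(H)$ be the vector with components
\[
\Psi_{j,w}(H)=\Lambda^{-\deg e_j}\,\big(e_j(T)\Phi_\lambda\big)(wH),\qquad1\leq j\leq|W|,\quad w\in W.
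\]
By (H3), $T_{wv}e_j(T)\Phi_\lambda$ is a combination of the $e_{j'}(T)\Phi_\lambda$ with coefficients $O(\Lambda^{1+\deg e_j-\deg e_{j'}})$.

Express $\partial_{wv}$ in terms of $T_{wv}$. If a positive root is written as $\pm w\alpha$ with $\alpha\in\Sigma_+$, its reflection term at the point $wH$ has coefficient $\frac12m_\alpha\alpha(v)(\coth\alpha(H)\pm1)$, and it compares the values at $wH$ and $ws_\alpha H$. Therefore
\[
\partial_v\Psi=B\Psi-\sum_{\alpha\in\Sigma_+}m_\alpha\alpha(v)\coth\alpha(H)\,\Pi_\alpha\Psi,
\]
where $\nm{B}\leq C\Lambda$ and $(\Pi_\alpha\Psi)_{j,w}=(\Psi_{j,w}-\Psi_{j,ws_\alpha})/2$. Each $\Pi_\alpha$ is an orthogonal projection, and $\operatorname{Re}\coth\alpha(H)>0$. Hence
\[
\tfrac12\partial_v\nm{\Psi}^2\geq-\Big(C\Lambda+\sum_\alpha m_\alpha\alpha(v)\operatorname{Re}\coth\alpha(H)\Big)\nm{\Psi}^2=-\big(C\Lambda+\partial_v\log|\delta|\big)\nm{\Psi}^2.
\]
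With $H'=H+v/\Lambda$, integration gives $|\delta(H)\Phi_\lambda(H)|\leq C|\delta(H')|\,\nm{\Psi(H')}$.

Now $\operatorname{Re}\alpha(H')\geq c/\Lambda$ for all $\alpha\in\Sigma_+$. The components of $\Psi(H')$ are combinations of finitely many derivatives of $\Phi_\lambda$ at $H'$, with coefficients that are polynomials in the $\coth\alpha(H')=O(\Lambda)$. Differentiating the series in (H2) termwise gives $\nm{\Psi(H')}\leq C\Lambda^C|e^{\ip{i\lambda-\rho}{H}}|$. Finally, $|\delta(H')|\leq C|e^{2\rho(H)}|$, and $\bc(-\lambda)^{-1}$ is polynomially bounded.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}\label{proof_main2}

Let $\omega_1,\ldots,\omega_r$ be the basis of $\fa$ dual to the simple roots, and put
\[
\Omega=\Big\{\sum_jt_j\omega_j:t_j\in\C\setminus\{0\},\ |\arg t_j|\leq\pi/8\Big\}.
\]
Since $\ip{\omega_i}{\omega_j}\geq0$, on $\Omega$ we have $|\arg\ip{H}{H}|\leq\pi/4$ and $|\ip{H}{H}|\geq c\nm{H}^2$. Call a kernel $\Theta(p,x)=\Theta(\vec d(p,x))$ \emph{admissible} if the following hold.
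\begin{itemize}
\item[(i)] $\Theta(H)$ is $W$-invariant and smooth on $\fa\setminus\{0\}$, and each of its derivatives is bounded on $\nm{H}\geq1$.
\item[(ii)] $\Theta(H)$ extends holomorphically to a neighbourhood of $\Omega$, and $|\Theta(H)|\leq C(1+\nm{H}^{-1})$ on $\Omega$.
\item[(iii)] Near $v=0$, $\Theta(o,\exp_ov)$ is the product of $\psi(\nm{v})$ and a smooth non-vanishing function. Here $\psi(\nm{v})$ is locally integrable on $\R^n$, and its Fourier transform is $C(\tau^2+\nm{\zeta}^2)^{-\gamma/2}$ for some $\tau\geq0$ and $\gamma>0$.
\end{itemize}

The next proof combines the contour shift in $\lambda$ from the spherical Paley--Wiener theorem \citep{Gangolli1971,Anker1991} with a rotation of the contour in $H$. A complex scaling of $H$ was used by \citet{Mazzeo2005} to continue the resolvent. Here each coordinate is rotated separately, in a direction that depends on the frequency.

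\begin{sprop}\label{inject}
Let $n_0=0$ and let $\Theta$ be admissible. If a finite complex measure $\sigma$ satisfies $\int\Theta(p,x)\,d\sigma(x)=0$ for almost every $p$, then $\sigma=0$.
\end{sprop}

\begin{proof}
The hypothesis is preserved by translating $\sigma$ and by averaging it over $K$. If all such averages vanish, then $\int u(d(p,x))\,d\sigma(x)=0$ for all $p$ and all $u\in C_c([0,\infty))$, and so $\sigma=0$. We may therefore assume that $\sigma$ is $K$-invariant.

\emph{Step 1: splitting the kernel.} Fix an integer $J\geq1$ with $2J>N+\gamma$, and put
\[
\Theta_1(H)=\Theta(H)\big(1-e^{-\ip{H}{H}}\big)^J,\qquad\Theta_0=\Theta-\Theta_1.
\]
Then $|\Theta_1|\leq C\min\{1,\nm{H}^{2J-1}\}$ on $\Omega$, and $\Theta_0(o,\cdot)$ is integrable on $M$. Fix a closed ball in $\fa_+$ on which $\ip{w\theta}{\omega_j}\neq0$ for all $w$ and $j$. Let $\lambda_0=s\theta$, with $\theta$ in this ball and $s$ large. We claim that, uniformly in $\theta$,
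\begin{equation}\label{elliptic}
|\hat\Theta_0(-\lambda_0)|\geq cs^{-\gamma}.
\end{equation}

To see this, split $\Theta_0$ by a smooth radial cutoff near $o$. The outer part is a smooth $W$-invariant function of $H$ whose derivatives all decay faster than any exponential. The operator $L$ preserves this class, so all powers of $\Delta$ applied to the outer part are integrable. Its transform is thus $O(s^{-j})$ for every $j$. In normal coordinates, the inner part contributes
\[
\int\psi(\nm{v})\,g(v)\,e^{is\ip{\theta}{A(\exp_ov)}}dv,
\]
where $g\in C_c^\infty$ and $g(0)\neq0$. The phase vanishes at $0$, has no critical point, and has gradient $\theta$ at $0$. By (iii) and the asymptotic expansion for pseudo-differential operators \citep[Section 18.1]{Hormander1985}, the integral is $Cg(0)\nm{s\theta}^{-\gamma}(1+o(1))$. This proves (\ref{elliptic}).

\emph{Step 2: test functions.} For $\mu\in\fa$ and $t\geq1$, put $\gamma_{t,\mu}(\lambda)=(t/\pi)^{r/2}e^{-t\ip{\lambda-\mu}{\lambda-\mu}}$. By (H2), $\sum_w\gamma_{t,w\lambda_0}$ is the transform of a bounded integrable function $g_t$. Let $h_t=g_t*\sigma$. It is an integrable mixture of translates of $\sigma$, and $\Theta(o,\cdot)\in L^1+L^\infty$. So Fubini's theorem gives
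\begin{equation}\label{zero}
\int\Theta_0h_t+\int\Theta_1h_t=0.
\end{equation}
By the inversion formula, as $t\to\infty$,
\begin{equation}\label{lim0}
\int\Theta_0h_t\to c_0|W|\,\hat\sigma(\lambda_0)\,\hat\Theta_0(-\lambda_0)\,|\bc(\lambda_0)|^{-2}.
\end{equation}
In (\ref{inv}) for $h_t$, we move the contour to $\fa+i\rho$, as (H2) and Lemma \ref{walls} allow. This gives $\int\Theta_1h_t=c_1\sum_wI_t(w\lambda_0)$, where $c_1$ depends only on $M$ and
\[
I_t(\mu)=\int_{\fa_+}\Theta_1(H)\int_\fa(\hat\sigma\gamma_{t,\mu})(\lambda+i\rho)\,\Upsilon(\lambda+i\rho,H)\,e^{i\ip{\lambda}{H}}\,d\lambda\,dH.
\]

These integrals converge for the following reason. We have $\hat\sigma(\lambda-i\rho)=\int e^{-i\ip{\lambda}{A(x)}}d\sigma(x)$, and $-\rho\in W\rho$. Hence $\hat\sigma(\lambda+i\rho)=\int e^{-i\ip{\lambda}{Y}}d\nu(Y)$ for a finite measure $\nu$ on $\fa$. Since $\rho\in\fa_+$, Lemma \ref{walls} and Cauchy's estimates bound all $\lambda$-derivatives of $\Upsilon(\lambda+i\rho,H)$ polynomially, uniformly in $H$. For any Schwartz function $b$, integration by parts then gives
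\begin{equation}\label{L1}
\Big|\int_\fa\hat\sigma(\lambda+i\rho)\,b(\lambda)\,\Upsilon(\lambda+i\rho,H)\,e^{i\ip{\lambda}{H}}d\lambda\Big|\leq\nm{b}_*\int\frac{d|\nu|(Y)}{(1+\nm{H-Y})^{r+1}},
\end{equation}
where $\nm{\cdot}_*$ is a fixed Schwartz seminorm. The right side is integrable in $H$. No moment of $\sigma$ is needed here.

\emph{Step 3: the limit of $I_t(\mu)$.} Fix $\mu=w\lambda_0$. Let $\chi$ be smooth, equal to $1$ for $\nm{\lambda-\mu}\leq\nm{\rho}+1$, and equal to $0$ for $\nm{\lambda-\mu}\geq\nm{\rho}+2$. On the support of $1-\chi$, and for $0\leq u\leq1$,
\begin{equation}\label{tail}
|\gamma_{t,\mu}(\lambda+iu\rho)|\leq(t/\pi)^{r/2}e^{-t(\nm{\lambda-\mu}^2-\nm{\rho}^2)},\qquad\nm{\lambda-\mu}^2-\nm{\rho}^2\geq1.
\end{equation}
So $(1-\chi)\gamma_{t,\mu}(\cdot+i\rho)\to0$ in the Schwartz space. By (\ref{L1}), inserting $\chi(\lambda)$ changes $I_t(\mu)$ by $o(1)$.

Let $\mathcal{C}_\mu\subset\Omega$ be the product of the rays $\arg t_j=(\pi/8)\operatorname{sgn}\ip{\mu}{\omega_j}$. Note that $|\ip{\mu}{\omega_j}|\geq cs$. Consider $\lambda$ with $\nm{\operatorname{Re}\lambda-\mu}\leq\nm{\rho}+3$, $\operatorname{Im}\lambda\in\overline{\fa_+}$ and $\nm{\operatorname{Im}\lambda}\leq\nm{\rho}+1$. If $s$ is large, then $|e^{\ip{i\lambda+\rho}{H}}|\leq e^{-cs\nm{H}}$ on $\mathcal{C}_\mu$ for all such $\lambda$. Therefore
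\[
m_\mu(\lambda)=\int_{\mathcal{C}_\mu}\Theta_1(H)\,e^{\ip{i\lambda+\rho}{H}}\,\Upsilon(\lambda,H)\,dH
\]
is continuous on this set and holomorphic in its interior. By Lemma \ref{walls} and the bound on $\Theta_1$,
\begin{equation}\label{small}
|m_\mu(\mu)|\leq Cs^{N-2J}.
\end{equation}

In the integral with $\chi$, insert the factor $\exp(-\epsilon\sum_jt_j)$ and interchange the integrations. Then rotate each variable $t_j$ from the positive axis to its ray in $\mathcal{C}_\mu$. This is legitimate because $\Theta_1$ and $\Upsilon$ are holomorphic and bounded, and $|e^{i\ip{\lambda}{H}}|\leq1$ throughout the rotation for $\lambda$ in the support of $\chi$. Letting $\epsilon\to0$, with the help of (\ref{L1}), gives
\[
I_t(\mu)=\int_\fa\chi(\lambda)\,(\hat\sigma\,m_\mu\,\gamma_{t,\mu})(\lambda+iu\rho)\,d\lambda+o(1)\qquad\text{with }u=1.
\]
For $0<u<1$, the derivative in $u$ of this integral is $-i\int(\partial_\rho\chi)(\lambda)(\hat\sigma m_\mu\gamma_{t,\mu})(\lambda+iu\rho)\,d\lambda$. By (\ref{tail}), it tends to $0$ uniformly in $u$. So we may take $u=0$, where $\gamma_{t,\mu}$ is an approximate identity. We conclude that $I_t(\mu)\to\hat\sigma(\lambda_0)m_\mu(\mu)$.

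\emph{Step 4: conclusion.} Combining this with (\ref{zero}) and (\ref{lim0}),
\[
\hat\sigma(\lambda_0)\Big(c_0|W|\,\hat\Theta_0(-\lambda_0)\,|\bc(\lambda_0)|^{-2}+c_1\sum_{w\in W}m_{w\lambda_0}(w\lambda_0)\Big)=0.
\]
By (\ref{elliptic}), (\ref{small}), (H2) and the choice of $J$, the second factor is non-zero for all large $s$. Thus $\hat\sigma$ vanishes on an open subset of $\fa$. It is analytic, so it vanishes identically, and $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The two hypotheses are equivalent because the potentials are Lipschitz and vanish at $o$. The flat case is the theorem of \citet{Koltchinskii1997}, so let $M$ be non-flat. Put $\sigma=P-P'$, so that $\int(d(p,x)-d(o,x))\,d\sigma(x)=0$ for all $p$.

Suppose first that $n_0=0$. Taking the distributional Laplacian in $p$ gives the hypothesis of Proposition \ref{inject} for
\[
\Theta(H)=L\nm{H}=\ip{H}{H}^{-1/2}\Big(r-1+\sum_{\alpha\in\Sigma_+}m_\alpha\,\alpha(H)\coth\alpha(H)\Big).
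\]
Conditions (i) and (ii) are clear from this formula. The function $d\,\Delta d=\Delta(d^2/2)-1$ is smooth and equals $n-1$ at $o$. So (iii) holds with $\psi(t)=1/t$, $\tau=0$ and $\gamma=n-1$. Hence $\sigma=0$.

Now let $M=\R^{n_0}\times M_0$ with $n_0\geq1$, and write points as $(v,x)$. For $\eta\in\R^{n_0}\setminus\{0\}$, define
\[
\psi_\eta(t)=\int_0^\infty e^{-ut^2-\nm{\eta}^2/(4u)}\,u^{-(n_0+3)/2}\,du.
\]
Let $\phi$ be a Schwartz function on $\R^{n_0}$ whose Fourier transform $\mathcal{F}\phi$ is compactly supported away from $0$. The identity $\sqrt y=(4\pi)^{-1/2}\int_0^\infty(1-e^{-uy})u^{-3/2}du$ gives
\[
\int\phi(v')\sqrt{\nm{v'-v}^2+t^2}\,dv'=-C\int\mathcal{F}\phi(\eta)\,e^{i\ip{\eta}{v}}\,\psi_\eta(t)\,d\eta.
\]
Integrate the hypothesis against $\phi$ in the Euclidean coordinate of $p$, and let $\phi$ vary. We obtain
\[
\int\psi_\eta(d(p,x))\,d\sigma_\eta(x)=0\qquad(p\in M_0,\ \eta\neq0),
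\]
where $\sigma_\eta$ is the marginal on $M_0$ of $e^{i\ip{\eta}{v}}\sigma$.

The function $\psi_\eta$ is bounded and holomorphic for $\operatorname{Re}t^2>0$, so the kernel $\psi_\eta(d)$ satisfies (i) and (ii). A Gaussian integral shows that the Fourier transform of $\psi_\eta(\nm{\cdot})$ on $\R^{n-n_0}$ is $C(\nm{\eta}^2+\nm{\zeta}^2)^{-(n+1)/2}$, which is (iii). By Proposition \ref{inject}, $\sigma_\eta=0$ for all $\eta\neq0$, and by continuity also for $\eta=0$. Hence $\sigma=0$.
\end{proof}

\subsection{Proofs of Corollaries \ref{buse} and \ref{test}}\label{proof_cor}

\begin{proof}[Proof of Corollary \ref{buse}]
We have $U_P(p)\geq d(o,p)-2E[\min\{d(o,X),d(o,p)\}]$ and $b_\xi(p)\geq-d(o,p)$. So $U_P+\beta b_\xi$ tends to infinity with $p$, locally uniformly in the index, and minimisers exist. The function $d(\cdot,x)$ is strictly convex along any complete geodesic that misses $x$. Thus, as in \citet{Yang2010}, $U_P$ is strictly convex unless $P$ is concentrated on a geodesic. Uniqueness follows, and so does continuity, since $b_\xi(p)$ is jointly continuous.

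Suppose $\tilde q_P=\tilde q_{P'}$. If both distributions are point masses, their medians agree and we are done. Otherwise, say $P$ is not a point mass. Then $\nm{R_P(p)}<1$ for all $p$ outside a geodesic through two points of its support. For such a $p$ that is not an atom of $P$ or $P'$, write $R_P(p)=\beta\xi_p$. By convexity, $p\in\tilde q_P(\beta,\xi)=\tilde q_{P'}(\beta,\xi)$, and so $R_{P'}(p)=\beta\xi_p$. Hence $R_P=R_{P'}$ almost everywhere, and Theorem \ref{main2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{test}]
In the Hilbert space of vector fields that are square integrable against $\pi$, $R_{\hat P_N}$ is an average of $N$ i.i.d. elements of norm at most $1$ with mean $R_P$. So its mean squared distance from $R_P$ is at most $1/N$. Under $H_0$, this gives $E[T]\leq1/N+1/N'$, and Markov's inequality bounds the level. In general, $T$ converges in probability to $\int\nm{R_P-R_{P'}}^2d\pi$, which is positive for $P\neq P'$ by Theorem \ref{main2}.
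\end{proof}

\end{document}
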